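\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\isom}{\simeq}

\begin{document}
\title{Ehrhart analogue of the generalized lower bound theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cases of equality in the Lefschetz inequalities for
Ehrhart $\delta$-vectors. A sphere glued from polytopes with the
integer decomposition property has $\delta_{r-1}=\delta_r$ exactly
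when a lattice subdivision of it bounds an $(r-1)$-stacked lattice
ball. This extends the theorem of Murai and Nevo from face numbers to
lattice point counts and stringy Betti numbers. For a single polytope
with the integer decomposition property, Gorenstein or not, we prove
that the upper half of the $\delta$-vector is first constant and then
strictly decreasing, and we find where the change takes place.
\end{abstract}

\maketitle

\section{Introduction}

The generalized lower bound conjecture of McMullen and Walkup
\cite{MW} has two parts. The first says that the $h$-vector of a
simplicial polytope increases up to its middle. The second says that
$h_{r-1}=h_r$ only if the polytope is $(r-1)$-stacked. The first part
follows from the hard Lefschetz theorem, and the second was proved by
Murai and Nevo \cite{MN}. In Ehrhart theory the analogue of the first
part is now known. The purpose of this paper is to prove the analogue
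of the second.

Let us first fix the terminology. A {\em lattice complex} $C$ is a
finite collection of lattice polytopes, called cells, glued along
faces by lattice isomorphisms, so that faces of cells are cells and
any two cells meet in a common face. We do not require $C$ to be
embedded anywhere. Let $\Lambda_C$ be the set of lattice points in the
cones over the cells. It is graded, with the points of $jC$ in degree
$j$. If $C$ has dimension $d$, write
\[ F_C(t)=\sum_{a\in\Lambda_C} t^{\deg a}
   =\frac{\delta_C(t)}{(1-t)^{d+1}},\qquad
   \delta_C(t)=\sum_i \delta_i t^i .\]
A polytope $P$ has the {\em integer decomposition property} (IDP) if
the monoid $\Lambda_P$ is generated in degree one, and a complex is
IDP if all its cells are. A {\em lattice sphere} is a lattice complex
homeomorphic to a sphere. When the cells are unimodular simplices,
$\delta_C$ is the $h$-polynomial of $C$.

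A complete Gorenstein fan $\Delta$ in $\RR^{d+1}$ is the cone over a
lattice $d$-sphere $C$, and then the $\delta_i$ are the stringy Betti
numbers of the toric variety $X_\Delta$. Karu \cite{K} proved a
conjecture of Stanley \cite{S} by showing that in the decomposition
\begin{equation}\label{eq-karu}
 \delta_C(t)=\sum_{\sigma\in\Delta} c_\sigma(t)\,h_{V_\sigma}(t)
\end{equation}
into intersection cohomology polynomials of orbit closures, the local
terms $c_\sigma(t)$ have non-negative coefficients. In spite of this
formula, the $\delta_i$ need not be unimodal, as Musta\c{t}\u{a} and
Payne had shown \cite{MP}. The missing hypothesis is IDP. Adiprasito,
Papadakis and Petrotou \cite{APP} proved that every IDP lattice
$d$-sphere satisfies
\begin{equation}\label{eq-sphere}
 \delta_{r-1}\le \delta_r,\qquad 1\le r\le (d+1)/2,
\end{equation}
and that every IDP polytope of dimension $d$ satisfies
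\begin{equation}\label{eq-poly}
 \delta_j\ge\delta_{j+1}\quad\text{for } j\ge\lfloor (d+1)/2\rfloor,
 \qquad
 \delta_r\ge\delta_{d+1-r}\quad\text{for } r\le (d+1)/2 .
\end{equation}
We describe when equality holds in these inequalities.

A {\em lattice subdivision} of $C$ is a lattice complex that
subdivides $C$ and has the same set $\Lambda_C$. For fans this is a
crepant subdivision. A {\em lattice ball} is a lattice complex that
is a rational homology ball (see Section~\ref{sec-rings}). We call a
lattice ball $B$ of dimension $d+1$ {\em $(r-1)$-stacked} if all
lattice points of $jB$ lie on the boundary for $j\le d+2-r$. If the
cells are unimodular simplices, this is the usual condition that $B$
has no interior faces of dimension at most $d+1-r$.

\begin{theorem}\label{thm-main}
Let $C$ be an IDP lattice sphere of dimension $d$ and let
$1\le r\le (d+1)/2$. Then $\delta_{r-1}=\delta_r$ if and only if some
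lattice subdivision of $C$ is the boundary of an $(r-1)$-stacked
lattice ball $B$. In that case $B$ can be chosen to be IDP, and
\[ \delta_B(t)=\sum_{i=0}^{r-1}(\delta_i-\delta_{i-1})\,t^i .\]
\end{theorem}

When $C$ is unimodular and simplicial, so is the ball that we
construct, and we recover the theorem of Murai and Nevo for spheres.
The general case cannot be reduced to this one by triangulating. Indeed,
there are IDP polytopes with no unimodular triangulation \cite{BG},
and a sufficiently high iterated lattice pyramid over such a polytope
is a stacked ball with one maximal cell.

Neither the subdivision nor the IDP hypothesis can be omitted. Let
$d\ge3$, let $F$ be the simplex with vertices
$e_1,\ldots,e_d,-\sum e_i$, and let $C$ be the boundary of the lattice
pyramid over $F$. Then $\delta_C=1+2t+\cdots+2t^d+t^{d+1}$. After
subdividing $F$ at the origin, $C$ bounds a union of two unimodular
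simplices. But $F$ is not a cell of any $1$-stacked ball. The maximal
cells of an $(r-1)$-stacked ball have $\delta$-polynomials of degree
less than $r$, and so do their faces by monotonicity \cite{S2}, while
$\delta_F$ has degree $d$. As for IDP, the boundary of the simplex
with vertices $e_1,\ldots,e_6,-(1,1,1,1,1,3)$ has $\delta$-vector
$(1,1,2,1,2,1,1)$ (see \cite{P1}), whereas the boundary of a
$0$-stacked ball has a constant $\delta$-vector.

For a complete Gorenstein fan with IDP cones, Theorem~\ref{thm-main}
says when two consecutive stringy Betti numbers agree. No projectivity
is assumed. It also restricts the decomposition (\ref{eq-karu}). By
\cite{K}, $c_\sigma$ is bounded coefficientwise by the
$\delta$-polynomial of the corresponding cell, and by \cite{S} it is
symmetric about $(\dim\sigma)/2$. Hence, if $\delta_{r-1}=\delta_r$,
then after a crepant subdivision $c_\sigma=0$ for all cones of
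dimension greater than $2r-2$.

When $C$ is the boundary of a convex polytope, the ball gives a
geometric triangulation, as in the original conjecture.

\begin{corollary}\label{cor-convex}
Let $P$ be a lattice polytope of dimension $n$ with IDP facets and let
$1\le r\le n/2$. Then $\delta_r(P)=\delta_{n+1-r}(P)$ if and only if a
lattice subdivision of $\partial P$ bounds an $(r-1)$-stacked lattice
ball. In that case $P$ has a triangulation whose vertices are lattice
points of $\partial P$ and which has no interior faces of dimension at
most $n-r$.
\end{corollary}

Let us now turn to the first inequality in (\ref{eq-poly}). Let
$v_1,\ldots,v_N$ be the lattice points of a polytope $P$. A
{\em relation} is a vector $\alpha\in\ZZ^N$ with $\sum\alpha_i=0$ and
$\sum\alpha_iv_i=0$. Its degree is the sum of its positive entries.
Let $\mu(P)$ be the least $m$ such that the relations of degree at
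most $m$ span the space of all relations over $\mathbb{Q}$. This
number is found by linear algebra, and it is at most the largest degree
of a minimal generator of the toric ideal.

\begin{theorem}\label{thm-poly}
Let $P$ be an IDP polytope of dimension $d$ and let $\mu=\mu(P)$. Then
\[ \delta_0\le\delta_1\le\cdots\le\delta_{\mu-1}. \]
For $j\ge (d+1)/2$ the following are equivalent.
\begin{enumerate}
\item $\delta_j=\delta_{j+1}\ne0$.
\item $\mu>j+1$.
\item There is an IDP polytope $Q$ of dimension $d+1$ and a lattice
 projection $Q\to P$ that is a bijection between the lattice points of
 $iQ$ and $iP$ for all $i\le j+1$.
\end{enumerate}
When they hold, $Q$ can be chosen so that $\delta_Q$ has degree at most
$d-j$, and $\delta_i(P)=\delta_0(Q)+\cdots+\delta_i(Q)$ for $i\le j+1$.
\end{theorem}

Ferroni \cite{F} showed that the $\delta$-vector of an IDP polytope
need not be unimodal. Together with (\ref{eq-poly}),
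Theorem~\ref{thm-poly} shows that its upper half is nevertheless quite
rigid.

\begin{corollary}
Let $P$ be an IDP polytope of dimension $d$, with $\delta_P$ of degree
$s$. For $(d+1)/2\le j\le s$ we have $\delta_j=\delta_{j+1}$ if
$j\le\mu(P)-2$, and $\delta_j>\delta_{j+1}$ otherwise. If the first
case occurs for some $j$, then the whole $\delta$-vector is unimodal.
\end{corollary}

For example, $(1,2,3,4,3,3,1)$ satisfies Macaulay's bounds and
(\ref{eq-poly}) with $d=6$, but it is not the $\delta$-vector of a
$6$-dimensional IDP polytope. If the toric ideal of $P$ is generated
by quadrics, then the upper half of the $\delta$-vector decreases
strictly until it reaches zero.

The closest earlier results in Ehrhart theory are those of Kawaguchi
\cite{Ka} and Tsuchiya \cite{T} on Castelnuovo polytopes. They concern
the extreme case $\delta_1=\delta_2=\cdots$ of equality in Hibi's lower
bound.

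Both proofs start, as in \cite{MN}, from the ring $T$ defined by the
equations of low degree. The Lefschetz theorem of \cite{APP} makes $T$
a ring of one higher dimension. For a simplicial complex it is then
clear that $T$ is again a Stanley--Reisner ring. For a lattice complex
we only know that $T$ has binomial equations. It could have nilpotents
or non-normal components, or its components could meet along subtori.
The main work is to exclude all this and to identify the boundary. For
spheres we do so by lifting the splittings of the toric Frobenius maps
from $\CC[C]$ to $T$. This is modelled on results of Enescu \cite{En}
and Ma \cite{Ma}, who lift $F$-purity from the quotient by a canonical
ideal. For polytopes we use instead a map from the normalization of $T$
to $\CC[P]$, an elementary toric form of the colon capturing of Hochster
and Huneke \cite{HH}.

The proof of Theorem~\ref{thm-main} works for every IDP rational homology
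sphere whose ring has the Lefschetz property. We do not decide whether
the individual terms in (\ref{eq-karu}) are unimodal, and we make no
use of such a statement.

\section{Toric face rings}\label{sec-rings}

We collect here the algebra that is needed. Rings are graded algebras
over $\CC$, modules are graded, and isomorphisms preserve degrees. For
canonical modules we refer to \cite{BH}.

The {\em toric face ring} $\CC[B]$ of a lattice complex $B$ has basis
$x^a$, $a\in\Lambda_B$. The product $x^ax^b$ is $x^{a+b}$ if $a$ and
$b$ lie in the cone over a common cell, and is zero otherwise. The
Hilbert series of $\CC[B]$ is $F_B(t)$, and $\CC[B]$ is generated in
degree one when $B$ is IDP.

Let $B$ be pure of dimension $n$. We use the following facts from
\cite{IR,OY}. The ring $\CC[B]$ is Cohen--Macaulay if and only if the
link of every cell, including the empty one, has reduced rational
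homology only in its top dimension. Its canonical module is then
\begin{equation}\label{eq-omega}
 \omega_B=\ker\Big(\bigoplus_{\dim Q=n}\CC[Q]\longrightarrow
 \bigoplus_{\dim G=n-1}\CC[G]\Big),
\end{equation}
where the map is given by restrictions with incidence signs. Thus
$\omega_B$ is the direct sum over $a\in\Lambda_B$ of the spaces
$(\omega_B)_a$ of its elements of the form $(\epsilon_Qx^a)_Q$, with
$\epsilon_Q\in\CC$. If $a$ lies in the relative interior of the cone
over $G$, then $(\omega_B)_a$ is the top homology of the link of $G$.
The Hilbert series of $\omega_B$ is $t^{n+1}\delta_B(1/t)/(1-t)^{n+1}$.

We call $B$ a homology sphere if every link has the rational homology
of a sphere of its own dimension. This is equivalent to $\CC[B]$ being
Cohen--Macaulay with $\omega_B\isom\CC[B]$. We call $B$ a homology
ball if every link either has this homology or is acyclic, and the
cells with acyclic link form a homology $(n-1)$-sphere $\partial B$.
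In that case the Hilbert series of $\omega_B$ counts the interior
lattice points, so that
\begin{equation}\label{eq-boundary}
 (1-t)\,\delta_{\partial B}(t)=\delta_B(t)-t^{n+1}\delta_B(1/t).
\end{equation}

The Lefschetz theorem that we use is the following.

\begin{theorem}[{\cite[Theorems 2.1 and 2.7]{APP}}]\label{thm-app}
Let $C$ be an IDP lattice sphere or an IDP polytope, of dimension $d$.
Let $R=\CC[C]$, and let $\omega\subset R$ be the ideal spanned by the
interior monomials (so $\omega=R$ for a sphere). For general linear
forms $\theta=(\theta_1,\ldots,\theta_{d+1})$ and $\ell$, the map
\[ \ell^{d+1-2i}:(\omega/\theta\omega)_i\to(R/\theta R)_{d+1-i} \]
is an isomorphism for all $i\le(d+1)/2$.
\end{theorem}

For $C$ as in the theorem, write $R=S/I$, where $S$ is the polynomial
ring with one variable for each lattice point of $C$. Let
$A=R/\theta R$, so that $\dim A_i=\delta_i$. The next lemma is a
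variant of results of Ahn and Migliore \cite{AM} and of Murai and Nevo
\cite{MN}. We include its proof, which follows the regularity
criterion of Bayer and Stillman \cite{BS}.

\begin{lemma}\label{lem-low}
Suppose that $A_j=\ell A_{j-1}$ and $\delta_j=\delta_{j+1}\ne0$. Let
$J\subset S$ be generated by the elements of $I$ of degree at most
$j$, and put $T=S/J$ and $M=I/J$.
\begin{enumerate}
\item $M$ is a non-zero Cohen--Macaulay module of dimension $d+2$, and
 it vanishes in degrees at most $j+1$.
\item If moreover $\ell$ is injective on $A_i$ for all $i<j$, then $T$
 is Cohen--Macaulay of dimension $d+2$, and
 $T/(\theta,\ell)T=A/\ell A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_1,\ldots,z_{d+2}$ for the sequence $\theta,\ell$ and put
$J^{i}=J+(z_1,\ldots,z_i)$. The map $\ell:A_j\to A_{j+1}$ is onto,
hence bijective, and $\theta$ is regular on $R$. Since $J\subset I$
with equality up to degree $j$, the ideals $J^{i-1}:z_i$ and $J^{i-1}$
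agree in degree $j$ for every $i$. For $i\le d+1$ they also agree in
all lower degrees.

The ideal $J^{d+2}$ contains $S_j$, so it is $j$-regular. Suppose that
$J^i$ is $j$-regular. Apply $\Tor^S(-,\CC)$ to the exact sequence
\[ 0\to (J^{i-1}:z_i)(-1)\to J^{i-1}\oplus S(-1)\to J^i\to0 .\]
It shows that $J^{i-1}:z_i$ is generated in degrees at most $j$. Hence
the kernel of $z_i$ on $S/J^{i-1}$ lives in degrees less than $j$, and
$J^{i-1}$ is $j$-regular by \cite[Proposition 20.20]{E}. By descending
induction this applies to all $i$.

It follows that $\theta$ is regular on $T$, and that $\ell$ maps
$(T/\theta T)_i$ bijectively onto $(T/\theta T)_{i+1}$ for $i\ge j$.
These spaces therefore all have dimension $\delta_j$. The sequence
$\theta$ is regular on $M$ as well, and
\[ 0\to M/\theta M\to T/\theta T\to A\to0 \]
is exact. So $M/\theta M$ is non-zero and vanishes in degrees at most
$j+1$, and $\ell$ is injective on it with cokernel of finite length.
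This proves (1). Under the hypothesis of (2), $\ell$ is injective on
$T/\theta T$ in every degree. The rings $T/(\theta,\ell)T$ and
$A/\ell A$ agree in degrees less than $j$ and vanish in the others.
\end{proof}

\section{Lattice spheres}\label{sec-spheres}

One direction of Theorem~\ref{thm-main} is immediate. If $B$ is
$(r-1)$-stacked of dimension $d+1$, then $\omega_B$ vanishes in
degrees at most $d+2-r$, so $\delta_B$ has degree less than $r$. The
coefficient of $t^r$ in (\ref{eq-boundary}) is then zero, and a
lattice subdivision does not change the $\delta$-polynomial.

Assume from now on that $C$ is an IDP lattice $d$-sphere with
$\delta_{r-1}=\delta_r$. Put
\[ m=d+2-r,\qquad g(t)=\sum_{i<r}(\delta_i-\delta_{i-1})t^i .\]
Note that $r<m$. By Theorem~\ref{thm-app}, $\ell:A_i\to A_{i+1}$ is
injective for $i<r$, and hence bijective for $i=r-1$. It is then onto
for all $i\ge r-1$. Since $\ell^{m-r+1}:A_{r-1}\to A_m$ is bijective,
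$\ell$ is injective on $A_i$ for all $i<m$. So both parts of
Lemma~\ref{lem-low} apply with $j=m-1$. We obtain an exact sequence
\begin{equation}\label{eq-ses}
 0\to M\to T\to R\to0,
\end{equation}
where $T$ is Cohen--Macaulay with Hilbert series $g(t)/(1-t)^{d+2}$,
and $T\to R$ is an isomorphism in degrees at most $m$. The canonical
module $\omega_T$ vanishes in these degrees.

\begin{lemma}\label{lem-can}
$M\isom\omega_T$.
\end{lemma}

\begin{proof}
The symmetry of $\delta_C$ gives
$(1-t)\delta_C(t)=g(t)-t^{d+2}g(1/t)$. Let $N=\Hom_T(M,\omega_T)$, a
maximal Cohen--Macaulay module. Since $\omega_R\isom R$, dualizing
(\ref{eq-ses}) gives an exact sequence
\[ 0\to\omega_T\to N\to R\to0 .\]
Hence $N$ has the same Hilbert series as $T$, and so it is generated
in degrees less than $r$. The element of $N_0$ that maps to $1\in R$
defines a map $T\to N$. This map is bijective in degrees at most $m$,
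where both sides are identified with $R$. It is therefore onto, and
hence bijective. Now $M\isom\Hom_T(N,\omega_T)\isom\omega_T$.
\end{proof}

By a {\em monomial} in a quotient of $S$ we mean the image of a
monomial of $S$. Call an ideal {\em unital} if it is generated by
monomials and by differences of two monomials of equal degree. In the
quotient of $S$ by a unital ideal, the distinct non-zero monomials
form a basis. The ideals $I$ and $J$ are unital.

For $q\ge1$, let $\varphi_q$ be the $\CC$-algebra endomorphism of $S$
that raises every variable to the power $q$. It is finite and it
preserves every unital ideal, so it acts on $T$, $M$ and $R$. A
{\em splitting} of $\varphi_q$ is a linear map $\psi$ from the ring to
itself with
\begin{equation}\label{eq-split}
 \psi(\varphi_q(y)z)=y\,\psi(z),\qquad\psi(1)=1 .
\end{equation}
Every toric face ring has the standard splitting $\pi_q$ (see
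\cite{P2}). It sends $x^{qa}$ to $x^a$ and all other monomials to
zero.

\begin{lemma}\label{lem-split}
For every $q$ there is a splitting $\psi_q$ of $\varphi_q$ on $T$ that
preserves $M$ and induces $\pi_q$ on $R$. Its restriction to $M$ spans
the space of maps $M\to M$ that satisfy the first equation in
(\ref{eq-split}) and divide degrees by $q$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_q$. For a module $N$, let $\varphi_*N$ be $N$
with the ring acting through $\varphi$ and with degrees divided by
$q$. Duality for the finite map $\varphi$, together with
$M\isom\omega_T$ and $R\isom\omega_R$, gives
\begin{gather*}
 \Hom_T(\varphi_*M,M)\isom\varphi_*T,\qquad
 \Hom_T(\varphi_*T,M)\isom\varphi_*M,\\
 \Hom_R(\varphi_*R,R)\isom\varphi_*R .
\end{gather*}
The parts of degree zero have dimensions $1$, $0$ and $1$. Let $\tau$
span the first of them.

For $z\in T$, the map $y\mapsto\tau(z\varphi(y))$ is an endomorphism
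of the $T$-module $M$. Since $\Hom_T(M,M)=T$, it is multiplication by
a unique element $\psi(z)\in T$. This defines a $T$-linear map
$\psi:\varphi_*T\to T$ of degree zero. For $z\in M$ we have
$\tau(z\varphi(y))=y\tau(z)$, so $\psi$ extends $\tau$. In particular,
$\psi$ preserves $M$, and it induces a multiple of $\pi_q$ on $R$. If
this multiple were zero, $\psi$ would be a non-zero map
$\varphi_*T\to M$ of degree zero, and there is no such map. So we may
rescale $\psi$ to induce $\pi_q$. Then $\psi(1)=1$.
\end{proof}

Call a proper ideal $K\subset T$ {\em compatible} if it is unital and
$\psi_q(K)\subset K$ for all $q$. The ideals $0$ and $M$ are
compatible, and so is the sum of two compatible ideals.

\begin{lemma}\label{lem-compat}
Let $K$ be a compatible ideal.
\begin{enumerate}
\item $K$ is radical, and the minimal primes over $K$ are compatible.
\item If $K$ is prime, then $T/K=\CC[Q]$ for an IDP polytope $Q$.
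\item If $K\supset M$, then the image of $K$ in $R$ is spanned by
 monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U=T/K$. Every $\varphi_q$ is injective on $U$ because it is
split. In particular, no non-zero monomial of $U$ is nilpotent. For a
non-zero monomial $y$, let $\Gamma_y$ be the monoid of all monomials
that divide a power of $y$, and let $H_y$ be its group of fractions.
There is a homomorphism $U\to\CC[H_y]$ that sends a monomial in
$\Gamma_y$ to its class and every other monomial to zero. Its kernel
$\fp_y$ is unital.

Suppose that $v,w$ are monomials with $\Gamma_v=\Gamma_w=\Gamma_y$,
and that $v^q=w^q$ in $H_y$ for some $q\ge1$. We claim that $v=w$.
Indeed, $v_1=v^q$ and $w_1=w^q$ become equal in $U$ after
multiplication by an element of $\Gamma_y$, and this element divides
$v_1^k$ and $w_1^k$ for large $k$. So $v_1^{k+1}=v_1^kw_1$ and
$w_1^{k+1}=w_1^kv_1$. These equations give $v_1^{2k+1}=w_1^{2k+1}$,
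and the claim follows from the injectivity of $\varphi_{q(2k+1)}$.

Every element of $H_y$ is a ratio of two such monomials $v,w$. Hence
$H_y$ is torsion free and $\fp_y$ is prime. Given $0\ne f\in U$,
choose among the monomials of $f$ one, say $y$, for which $\Gamma_y$
is minimal. The monomials of $f$ that survive in $\CC[H_y]$ have
distinct images by the claim, so $f\notin\fp_y$. Thus the finitely many
primes $\fp_y$ intersect in zero. It follows that $U$ is reduced and
that its minimal primes are unital.

Let $\fp$ be one of these minimal primes. Choose $y\notin\fp$ in the
intersection of the others. Then $\varphi_q(y)$ lies in the same
intersection. For $z\in\fp$ we get
$y\psi_q(z)=\psi_q(\varphi_q(y)z)=0$, so $\psi_q(z)\in\fp$.

(2) By the proof of (1), $T/K=\CC[\Lambda]$ for an affine monoid
$\Lambda$ generated in degree one. Suppose that $a,b\in\Lambda$ and
$q(a-b)\in\Lambda$. Applying $\psi_q$ to $x^{qa}=x^{qb}x^{q(a-b)}$
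shows that $x^b$ divides $x^a$. So $a-b\in\Lambda$, and $\Lambda$ is
normal.

(3) The image of $K$ is unital and is preserved by every $\pi_q$. If
it contains $x^a-x^b$ with $a\ne b$ in $\Lambda_C$, then for large $q$
it contains $\pi_q\big(x^{(q-1)a}(x^a-x^b)\big)=x^a$.
\end{proof}

\begin{proposition}\label{prop-complex}
$T=\CC[B]$ for an IDP lattice complex $B$, pure of dimension $d+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-compat}, $T$ is reduced, and for every minimal prime
$\fp$ we have $T/\fp=\CC[Q]$ with $Q$ an IDP polytope. Since $T$ is
Cohen--Macaulay, $\dim Q=d+1$. The canonical module
$\Hom_T(T/\fp,\omega_T)$ of $\CC[Q]$ is a submodule of $\omega_T$, so
it vanishes in degrees at most $m$. Therefore $\delta_Q$ has degree
less than $r$. As $\CC[Q]$ is Cohen--Macaulay, its regularity is less
than $r$, and its ideal in $S$ is generated in degrees at most $r$.

The ideal $\fp+M$ is compatible, so its image in $R$ is spanned by
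monomials. In degrees at most $m$ this image is $\fp$ itself. Since
$r\le m$, it follows that $\fp$ is generated by monomials.

Thus the monomials of $T$ outside $\fp$ form a monoid isomorphic to
$\Lambda_Q$, which contains all divisors of each of its elements. The
intersection of two of these monoids is therefore a face of both.
Because $T$ is reduced, every non-zero monomial lies in one of them,
and the product of two monomials is non-zero exactly when they lie in
the same one. So the polytopes $Q$ glue to a complex $B$ with
$T=\CC[B]$.
\end{proof}

It remains to show that $B$ is a ball and to compare its boundary with
$C$. Let $\omega=\omega_B$ be the module (\ref{eq-omega}), and fix an
isomorphism $\iota:\omega\to M$. Both modules are contained in
$\bigoplus_Q\CC[Q]$, where $Q$ runs over the maximal cells of $B$. Let
$\omega^Q$ and $M^Q$ be their projections to $\CC[Q]$. These are
non-zero ideals. On the component $Q$ the map $\iota$ is
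multiplication by a rational function $f_Q$ of degree zero, and
\begin{equation}\label{eq-f}
 f_Q\,\omega^Q=M^Q .
\end{equation}

The ideal $\omega^Q$ is spanned by monomials, and whether it contains
$x^a$ depends only on the smallest face of $Q$ whose cone contains
$a$. So it is the ideal of a subcomplex of $\partial Q$. The ideal
$M^Q$ is radical, by Lemma~\ref{lem-compat} applied to $\fp+M$.

A height one prime of $\CC[Q]$ containing $M^Q$ is a minimal prime of
$R$. Hence it is the kernel of a surjection $\CC[Q]\to\CC[F]$, where
$F$ is a $d$-dimensional cell of $C$, and this surjection takes
monomials to monomials or to zero. There are two possibilities.
\begin{itemize}
\item Some monomial goes to zero. Then the map identifies $F$ with a
 facet of $Q$.
\item No monomial goes to zero. Then the map is given by a lattice
 projection $Q\to F$ along a primitive vector $u$ of degree zero. In
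 this case we say that $Q$ {\em collapses} onto $F$.
\end{itemize}
In the second case $F$ and $Q$ involve the same variables. A cell of
$C$ is determined by its lattice points, so $Q$ collapses onto at most
one cell.

\begin{lemma}\label{lem-f}
There is a constant $c_Q\ne0$ such that $f_Q=c_Q$ if $Q$ does not
collapse, and $f_Q=c_Q(1-x^u)$ for a suitable choice of the sign of
$u$ if $Q$ collapses.
\end{lemma}

\begin{proof}
Comparing divisors in (\ref{eq-f}) on the open torus, we find that
$f_Q$ is a constant multiple of $x^p$ in the first case and of
$x^p(1-x^u)$ in the second, for some lattice vector $p$.

The maps $\pi_2$ on the rings $\CC[Q]$ commute with restriction to
faces, so they define a non-zero map $\omega\to\omega$. By
Lemma~\ref{lem-split}, $\iota$ identifies this map with $\psi_2|_M$ up
to a non-zero scalar. Extend $\psi_2$ and $\pi_2$ to the fraction
field of $\CC[Q]$ using (\ref{eq-split}). Then, for some
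$\lambda\ne0$,
\[ \psi_2(f_Qy)=\lambda f_Q\,\pi_2(y) \]
for all $y\in\omega^Q$, and hence for all $y$ in the fraction field.
Taking $y=1/f_Q$ shows that $\pi_2(1/f_Q)$ is a non-zero constant
multiple of $1/f_Q$.

In the first case this forces $p=0$. In the second case
\[ \pi_2\Big(\frac{x^{-p}}{1-x^u}\Big)
 =\pi_2\Big(\frac{x^{-p}+x^{u-p}}{1-x^{2u}}\Big)
 =\frac{\pi_2(x^{-p}+x^{u-p})}{1-x^u}, \]
so $-p=-2p$ or $u-p=-2p$. If $p=0$ we are done, and if $p=-u$ we
replace $u$ by $-u$.
\end{proof}

For a facet $G$ of $Q$, let $n_G$ be the primitive linear function
that vanishes on $G$ and is non-negative on $Q$. If $Q$ collapses,
call $G$ an {\em upper} facet when $n_G(u)<0$. The order of $f_Q$
along an upper facet is $n_G(u)$, and along every other facet it is
zero. On the other hand,
\[ \ord_G f_Q=\ord_G M^Q-\ord_G\omega^Q, \]
and both terms on the right are $0$ or $1$. This gives two facts.
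\begin{itemize}
\item[(a)] An upper facet $G$ has $n_G(u)=-1$, and $\omega^Q$ vanishes
 on it. The projection along $u$ maps the lattice of $G$ isomorphically
 onto the lattice of $F$. So the upper facets form a lattice
 subdivision of $F$.
\item[(b)] On any other facet of a maximal cell $Q$, the ideal
 $\omega^Q$ vanishes if and only if the facet is a cell of $C$.
\end{itemize}

The following proposition completes the proof of
Theorem~\ref{thm-main}.

\begin{proposition}\label{prop-ball}
$B$ is an $(r-1)$-stacked lattice ball, and the map $T\to R$
identifies $\partial B$ with a lattice subdivision of $C$.
\end{proposition}

\begin{proof}
Let $w=(\epsilon_Qx^a)_Q\in\omega_a$. By Lemma~\ref{lem-f}, the
coefficient of $x^a$ in the element $\iota(w)\in T$ equals
$c_Q\epsilon_Q$, for every $Q$ whose cone contains $a$. So
$c_Q\epsilon_Q$ is the same for all such $Q$. It follows that
$\dim\omega_a\le1$, and that multiplying the component $Q$ by $c_Q$
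maps $\omega$ isomorphically onto an ideal $\omega'\subset T$. This
ideal is spanned by the $x^a$ with $\omega_a\ne0$, and its image in
$\CC[Q]$ is $\omega^Q$.

Since $T$ is Cohen--Macaulay, every link in $B$ is now either acyclic
or has the homology of a sphere. The cells with acyclic link form the
subcomplex $\partial B$ defined by $\omega'$. From the exact sequence
\[ 0\to\omega'\to T\to\CC[\partial B]\to0 \]
and its dual, we see that $\CC[\partial B]$ is Cohen--Macaulay of
dimension $d+1$ and is isomorphic to its canonical module. So $B$ is a
homology ball. It is $(r-1)$-stacked because $\omega'$ vanishes in
degrees at most $m$. Moreover, $\CC[\partial B]$ has the same Hilbert
series as $R=T/M$.

By (a) and (b), the maximal cells of $\partial B$ are the upper facets
of the collapsing cells, together with those facets of maximal cells of
$B$ that are cells of $C$. Hence $T\to R$ induces a map
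$\Lambda_{\partial B}\to\Lambda_C$, given on each maximal cell by a
lattice isomorphism onto a subpolytope of a cell of $C$. The prime of a
$d$-dimensional cell $F$ of $C$ contains a minimal prime of $T$. So
there is a maximal cell $Q$ of $B$ that has $F$ as a facet or
collapses onto $F$. By (a) and (b) again, the map is onto. The two sets
have equally many elements in each degree, so it is a bijection. The
associated piecewise linear map $\partial B\to C$ is defined over
$\mathbb{Q}$ and is bijective on rational points. It is therefore a
homeomorphism.
\end{proof}

Let us now deduce Corollary~\ref{cor-convex}. The argument with
circuits below is adapted from \cite{MN}.

\begin{proof}[Proof of Corollary~\ref{cor-convex}]
Take $C=\partial P$ and $d=n-1$. By (\ref{eq-boundary}),
\[ \delta_r(C)-\delta_{r-1}(C)=\delta_r(P)-\delta_{n+1-r}(P), \]
so the first statement follows from Theorem~\ref{thm-main}.

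Suppose that equality holds, and let $B$ be the ball constructed
above. The toric ideal of a maximal cell of $B$ is generated in degrees
at most $m$, where $T$ and $R$ agree. So all relations among the
lattice points of this cell hold in $P$. We get a map $\rho:B\to P$
that is affine on cells, and we extend it linearly to the cones. It
restricts to a homeomorphism $\partial B\to\partial P$. Since $B$ is
acyclic, $\rho$ is onto. The collapsing cells map into $\partial P$.
Hence the union $B_0$ of the other maximal cells still maps onto $P$.

Triangulate $B$ without new vertices, for example by pulling. If a
simplex has at most $m$ vertices, their sum has degree at most $m$, so
the simplex lies in $\partial B$. As $m=n+1-r$, it only remains to
prove that $\rho$ is injective on $B_0$.

If it is not, there is a non-zero linear dependence among the images
of the vertices whose positive and negative supports are simplices of
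$B_0$. Among such dependences choose one with minimal support. It is a
circuit, so its positive and negative supports $Z,Z'$ have at most
$n+2$ vertices together. It gives distinct lattice points $a,b$ in the
relative interiors of the cones over $Z,Z'$, with $\rho(a)=\rho(b)$.
One of the two simplices has at most $n/2+1\le m$ vertices and so lies
in $\partial B$. Therefore $\rho(a)$ lies in the cone over a facet $F$
of $P$, and all vertices of $Z$ and $Z'$ are lattice points of $F$.

Choose a maximal cell $Q$ of $B$ that has $F$ as a facet or collapses
onto $F$. It contains the vertices of $Z$ and $Z'$. Since cells meet in
faces, it contains $Z$ and $Z'$. If $F$ were a facet of $Q$, we would
have $a=b$. So $Q$ collapses, and we may assume that $a=b+ku$ with
$k>0$. Let $a'$ be the point where the ray $b+\RR_{\ge0}u$ leaves the
cone over $Q$. By (a), it is a lattice point of the cone over
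$\partial B$.

Let $Q'$ be a non-collapsing maximal cell whose cone contains $a$.
Either $a=a'$, or $a$ lies strictly between $b$ and $a'$. In both cases
the cone over the face $Q\cap Q'$ contains $a'$. The element
$x^{a'}-x^b$ belongs to $M$, so its image in $\CC[Q']$ belongs to
$M^{Q'}=\omega^{Q'}$. This is a monomial ideal, hence
$x^{a'}\in\omega^{Q'}$. But this contradicts
$a'\in\Lambda_{\partial B}$.
\end{proof}

\section{Lattice polytopes}\label{sec-poly}

In this section $P$ is an IDP polytope of dimension $d$ with $N$
lattice points, and $R=\CC[P]=S/I$. Let $L\subset\ZZ^N$ be the lattice
of relations, so that $\ZZ^N/L$ is the group generated by $\Lambda_P$.

Suppose that $m<\mu(P)$. Choose a saturated sublattice $L'\subset L$
of corank one that contains all relations of degree at most $m$. The
images of the basis vectors in the lattice $\ZZ^N/L'$ span a polytope
$Q$ of dimension $d+1$. They generate a subring $T'\subset\CC[Q]$,
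whose normalization is $\CC[Q]$. The projection
$\ZZ^N/L'\to\ZZ^N/L$ maps $Q$ onto $P$, and it gives ring homomorphisms
\begin{equation}\label{eq-retract}
 T'\subset\CC[Q]\to R .
\end{equation}
The composite is onto because $P$ is IDP. By the choice of $L'$ it is
bijective in degrees at most $m$. The ring $T'$ need not be
Cohen--Macaulay, but $\CC[Q]$ is, by Hochster's theorem. We take the
forms $\theta,\ell$ general, so that they are a system of parameters
for $T'$ and hence a regular sequence on $\CC[Q]$.

\begin{lemma}\label{lem-inj}
If $m<\mu(P)$, then $\ell$ is injective on $A_i$ for all $i<m$.
\end{lemma}

\begin{proof}
Let $y\in R_i$ with $\ell y\in\theta R$. Since $i+1\le m$, we may
regard $y$ as an element of $T'$ with $\ell y\in\theta T'$. Then
$y\in\theta\,\CC[Q]$. Applying the map $\CC[Q]\to R$ gives
$y\in\theta R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
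The inequalities $\delta_0\le\cdots\le\delta_{\mu-1}$ follow from
Lemma~\ref{lem-inj}. Together with (\ref{eq-poly}) they show that (2)
implies (1). If (3) holds, then all relations of degree at most $j+1$
hold among the lattice points of $Q$. Since $Q$ has larger dimension,
they cannot span, so (3) implies (2).

Assume (1). We first check that $A_j=\ell A_{j-1}$. If $j>(d+1)/2$,
this follows from Theorem~\ref{thm-app} with $i=d+1-j$. If
$j=(d+1)/2$, the same theorem shows that
$\ell:(\omega/\theta\omega)_{j-1}\to A_j$ is injective. Its source has
dimension $\delta_{j+1}=\delta_j$, so it is onto. Thus
Lemma~\ref{lem-low} applies and gives $J$, $T$ and $M$.

We claim that the prime $I$ lies in the support of $M$. Let
$U\subset T$ be the annihilator of $M$. At an associated prime of $M$,
which has dimension $d+2$, we have $M=T$ and hence $U=0$. Therefore
$U\cap M=0$, and there is an exact sequence
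\[ 0\to M\to T/U\to R/UR\to0 .\]
If the claim fails, then $UR\ne0$, so $R/UR$ has dimension at most
$d$. Since $M$ has depth $d+2$, we get $\Ext^1_T(R/UR,M)=0$, and the
sequence splits. This is impossible, because both ends are non-zero
and the cyclic graded module $T/U$ is indecomposable.

By the claim, the zero set of $J$ has a component of dimension $d+2$
that contains the zero set of $I$. This component meets the torus
$(\CC^*)^N$. Since $J$ contains $I_{j+1}$, every point of its zero set
in the torus is annihilated by all relations of degree at most $j+1$,
viewed as characters. So these relations do not span, which proves (2).

Now take $m=j+1$ in the construction (\ref{eq-retract}). The ring $T'$
is a quotient of $T$. By Lemma~\ref{lem-inj} and
Lemma~\ref{lem-low}(2), $T$ is Cohen--Macaulay and the composite
\[ T/(\theta,\ell)T\to\CC[Q]/(\theta,\ell)\CC[Q]\to A/\ell A \]
is an isomorphism. So $T\to\CC[Q]$ is a map of finite free modules over
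the polynomial ring $\CC[\theta,\ell]$ that is injective modulo
$(\theta,\ell)$. It is therefore split injective, with free cokernel.
Its image $T'$ has the same fraction field as $\CC[Q]$, so the cokernel
is zero. Thus $\CC[Q]=T$ is generated in degree one and agrees with $R$
in degrees at most $j+1$. This proves (3).

Finally, $\delta_Q$ is the Hilbert series of $A/\ell A$. It vanishes in
degrees at least $j$, and $\delta_i(Q)=\delta_i-\delta_{i-1}$ for
$i\le j+1$. The sequence $\delta_{d-j},\ldots,\delta_{j+1}$ is
non-decreasing, while $\delta_{d-j}\ge\delta_{j+1}$ by
(\ref{eq-poly}). So it is constant, and $\delta_Q$ has degree at most
$d-j$.
\end{proof}

\end{document}
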